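# Explicit HOMFLYPT skein traces in every degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ekholm, Longhi, Park and Shende map the HOMFLYPT skein module of a 3-manifold to that of a Lagrangian cover by counting holomorphic curves. They obtain an explicit formula in degree two. We construct a skein trace of every degree $n$, for ideally triangulated 3-manifolds and surfaces, by a finite state sum. For surfaces it is injective, and a flip acts by conjugation by $\binom{n+1}{3}$ skein dilogarithms. Specializing gives a $\mathfrak{gl}(n)$ quantum UV–IR map for 3-manifolds.

## 1. Introduction

### Previous results

For a Lagrangian $L\subset T^*M$ covering $M$ with degree $n$, [ELPS, Theorem 1.3] gives a map from $\mathrm{Sk}_{a^n}(M)$ to a completion of $\mathrm{Sk}_a(L)$, defined by perturbed curve counts. For the double covers associated with ideal triangulations, the authors give an explicit formula and prove its invariance directly [ELPS, Theorems 1.4 and 4.1, Corollary 4.2]. They note that finding the required flow graphs is difficult in general.

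The other results we know are the following.

- For trivial covers there is the Jaeger–Turaev coproduct [J, T], treated for tangles in [GG].
- Honda, Tian and Yuan [HTY] construct a Floer-theoretic map of any degree for braid skein algebras of surfaces.
- For surfaces there are traces with values in quantum tori, for $SL_2$ [BW], $\mathfrak{gl}(2)$ [NY] and $SL_n$ [LY].
- For 3-manifolds such traces are known for $SL_2$ and $\mathfrak{gl}(2)$ [GY, PP1, PP2, CK].

### New results

Section 2 associates with a triangulated $M$ an oriented space $\widetilde M_n$ and a map $\widetilde M_n\to M$ of degree $n$. This space is a manifold except at $\binom{n+1}{3}$ cone points over each tetrahedron. Its skein module has the three-term relation of [ELPS] at each cone point. The space $\widetilde M_2$ is their singular double cover. For a surface $S$, the analogous $\widetilde S_n$ is the spectral surface of the Fock–Goncharov chart.

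**Theorem A.** Let $M$ be an oriented 3-manifold with an ideal triangulation, angle data and any marking (§2.2). For every $n\ge1$, the finite state sum (3) defines a linear map
$$\mathrm{Tr}_n:\mathrm{Sk}_{a^n}(M)\to\mathrm{Sk}_a(\widetilde M_n).$$

**Theorem B.** If the angle data are smoothable (§6), inserting skein dilogarithms turns $\mathrm{Tr}_n$ into a map
$$\mathrm{Sk}_{a^n}(M)\to\mathrm{Sk}_a(L_n)((\xi)),$$
where $L_n$ is a smooth 3-manifold. It sends $\emptyset$ to $\emptyset+O(\xi)$. Every effective signed taut triangulation in the sense of [ELPS] has smoothable angle data.

**Theorem C.** Let $S$ be a connected oriented punctured surface with an ideal triangulation $\Delta$, and let $n\ge1$.

1. The map $\mathrm{Tr}_n:\mathrm{Sk}_{a^n}(S\times I)\to\mathrm{Sk}_a(\widetilde S_n\times I)$ is an **injective** algebra homomorphism over $\mathbb Z[a^{\pm1/2},z^{\pm1}]$.
2. If $\Delta'$ is a flip of $\Delta$, the two spectral surfaces can be identified so that
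$$\mathrm{Tr}^\xi_{\Delta}(K)\,\Omega=\Omega\,\mathrm{Tr}^\xi_{\Delta'}(K)\quad\text{for all }K.$$
Here $\Omega$ is a product of $\binom{n+1}3$ skein dilogarithms along simple closed curves, and $\mathrm{Tr}^\xi$ is $\mathrm{Tr}_n$ with each term weighted by a power of $\xi$ (§6).

**Corollary D.** At $a=q^{1/2}$ and $z=q^{1/2}-q^{-1/2}$, the map $\mathrm{Tr}_n$ induces a map from the $\mathfrak{gl}(n)$ skein module of $M$ to the $\mathfrak{gl}(1)$ skein module of $\widetilde M_n$.

Theorems A and B extend [ELPS, Theorem 4.1 and Corollary 4.2] from $n=2$ to all $n$. To our knowledge, Corollary D is new for 3-manifolds when $n\geq3$, and the injectivity in Theorem C is new even for $n=2$.

Our proofs use no holomorphic curves. We treat the covers associated with triangulations, and we do not prove that $\mathrm{Tr}_n$ equals a curve count for $n\ge3$.

The lattice subdivisions below come from [FG, DGG], and transport on the spectral surface follows [GK]. Separating edges from triangles is an idea of [BW]. Deriving $R$-matrix relations from a planar network follows the quantum torus argument of [CS]. The cone relation and its smoothing are taken from [ELPS].

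## 2. Definitions

### 2.1 Skein modules

Let $\Bbbk$ be a commutative ring with units $h,z$, and put $a=h^2$. Links are oriented and framed by a normal *line* field. The module $\mathrm{Sk}_a$ has the relations
$$K_+-K_-=zK_0,\qquad \bigcirc=\frac{a-a^{-1}}z,\qquad\text{positive half twist}=h.$$
This is the usual HOMFLYPT module with $a^{1/2}$ adjoined. In $\mathrm{Sk}_{a^n}$ we replace $h$ by $h^n$. Links avoid any specified *sign lines*, and crossing one multiplies a link by $-1$.

We use the standard gluing principle (see [Co]). If a manifold is glued from pieces along discs, its skein module is obtained from the relative skein modules of the pieces by matching endpoints and allowing tangles to slide across the discs.

### 2.2 Blocks and angles

Thicken the triangulation, so that $M$ consists of *edge blocks* $D_e\times e$ with $D_e$ a disc, *prisms* $f\times I$, and tetrahedra. The circle $\partial D_e$ alternates between *slots*, where prisms are attached, and *gaps*. Each tetrahedron is attached to four prism ends and six gaps.

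We allow other prism ends and gaps to remain free. This includes $S\times I$, which has no tetrahedra. Theorem A is proved in this generality.

*Angle data* assign a unit $t_g\in\Bbbk$ to each gap. The product around each edge must be $h^2$. In each tetrahedron we require
$$t_{01}=t_{23},\quad t_{02}=t_{13},\quad t_{03}=t_{12},\quad t_{01}t_{02}t_{03}=h.$$
A generalized angle structure $\theta$ gives angle data $t=a^{\theta/2\pi}$, after adjoining these powers. Such structures exist whenever all cusps are tori [LT, Theorem 1]. For $S\times I$ we take every $t_g=h$.

A *marking* chooses a pair of opposite edges in each tetrahedron. A labelling of its vertices is *admissible* if $01$ and $23$ are marked and $1,2,3$ appear counterclockwise from vertex $0$. The four admissible labellings differ by the Klein four-group. Each vertex is labelled $0$ in one of them.

### 2.3 The covers

Let $\sigma$ be an ideal simplex with vertex set $V$. The letters $u,d,w$ denote vectors in $\mathbb Z_{\ge0}^V$ with coordinate sums $n-1$, $n-2$, $n-3$ respectively. Write $b_i$ for the unit vectors. Vectors for a face of $\sigma$ are extended by zero.

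The space $\tilde\sigma$ has the following copies of edges and faces of $\sigma$:

- *small edges* $(u,ij)$, said to have *type* $ij$;
- *white triangles* $(u,ijk)$, with sides $(u,jk),(u,ik),(u,ij)$;
- *black triangles* $(d,ijk)$, with sides $(d+b_i,jk),(d+b_j,ik),(d+b_k,ij)$.

For an edge $e$, the space $\tilde e$ consists of $n$ copies of $e$, called its *sheets*. For a triangle $f$, the space $\tilde f$ is a surface. We orient its white triangles like $f$ and its black triangles oppositely.

For a tetrahedron $\tau$, write $\hat l$ for the face opposite $l$, and add three kinds of 3-cells:

- a *white tetrahedron* $u$, with faces $(u,\hat l)$;
- a *black tetrahedron* $w$, with faces $(w+b_l,\hat l)$;
- a *cone cell* $d$, with white faces $U_i=(d+b_i,\hat i)$ and black faces $D_l=(d,\hat l)$.

For $i\ne l$, the faces $U_i$ and $D_l$ share the edge
$$\epsilon_{il}=(d+b_i,jk),\qquad\{i,j,k,l\}=\{0,1,2,3\}.$$
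These eight faces form a torus which double covers $\partial\tau$, branched at the four ideal vertices. The cone cell is the cone on this torus.

Around $(u,jk)$ the cells occur in the order $u$, $u-b_i$, $u-b_i-b_l$, $u-b_l$, omitting those with a negative coordinate. Hence $\tilde\tau$ is a manifold away from its cone points, and its boundary consists of the four surfaces $\tilde f$. Orient the small tetrahedra like $\tau$, and orient the cone cells to have degree $-2$ over $\tau$. These orientations are compatible with each other and with those of the $\tilde f$.

Glue the blocks $D_e\times\tilde e$, $\tilde f\times I$ and $\tilde\tau$ to obtain $\widetilde M_n$. The projection to $M$ has folds, as the projection of a generic Lagrangian does. It is a trivial $n$-sheeted cover over the edge blocks, so it has degree $n$.

### 2.4 The target module

A *corner arc* joins the midpoints of two different sides of a triangle. It is framed by its normal line in the triangle, so that at each end the framing is parallel to the side. A sequence of small edges denotes the corresponding concatenation of corner arcs.

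In each black tetrahedron and each cone cell, the four rays from the centre to the ideal vertices are sign lines. On the torus of a cone cell, put
$$\gamma_1=(\epsilon_{13},\epsilon_{12},\epsilon_{02}),\quad
\gamma_2=(\epsilon_{13},\epsilon_{03},\epsilon_{02}),\quad
\gamma_3=(\epsilon_{13},\epsilon_{23},\epsilon_{21},\epsilon_{01},\epsilon_{02}).$$
Define $\mathrm{Sk}_a(\widetilde M_n)$ to be the skein module of the complement of the cone points, with these sign lines, modulo
$$\gamma_1=t_{01}^{-2}\gamma_2-t_{03}^{2}\gamma_3\tag{1}$$
for every cone cell and admissible labelling. The three links in (1) agree outside a smaller concentric cone and meet it only in the indicated arc on its boundary. This is the relation of [ELPS], with the sign lines placed differently.

## 3. The state sum

### Edge blocks

View $D_e\times e$ from the end $i$ of $e=ij$. Up to a power of $h^n$, a tangle is given by a diagram in $D_e$ with framing parallel to $e$.

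An immersed oriented curve $c$ in $D_e$ has a multiplicative turning number $t(c)$, invariant under regular homotopy. A counterclockwise circle has $t=a$, a clockwise circle has $t=a^{-1}$, and a counterclockwise curl multiplies $t$ by $a$. For an embedded arc,
$$t(c)=h^{-1}\prod_{g\text{ to the right of }c}t_g.\tag{2}$$

A *state* smooths some crossings and assigns a sheet $u$ to each resulting component. At a smoothed crossing, $u_i$ must be strictly smaller on the incoming overstrand than on the incoming understrand. The weight of a state is the product of:

- $\pm z$ for each smoothed crossing, according to its sign;
- $t(c)^{u_j-u_i}$ for each component $c$ on sheet $u$.

Let $J$ be the weighted sum of the resulting tangles in $D_e\times\tilde e$. Viewing from $j$ gives the same rule.

**Theorem 1** (Jaeger, Turaev [J, T]; for tangles see [GG]). *The sum $J$ is a well-defined map from the relative skein modules of $D_e\times e$ with parameter $a^n$ to those of $D_e\times\tilde e$ with parameter $a$.*

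The references state this for two sheets with independent parameters, and iteration gives $n$ sheets. Our turning numbers differ from the usual ones by factors depending only on the endpoints. As a check on conventions, number the sheets by $r=u_i+1$. A positive clockwise curl on sheet $r$ then gives
$$a\cdot a^{2r-n-1}+(a-a^{-1})\sum_{s>r}a^{2s-n-1}=a^n.$$

A *collar* is an edge block with two slots and both $t_g=h$. On collars, $J$ respects composition and juxtaposition. It also respects attaching a collar to a slot.

### Prisms

Let $e,e'$ be different sides of $f$, with $e'$ opposite the vertex $k$. A *route* is a concatenation of corner arcs in $\tilde f$ that starts on a sheet of $e$. It leaves each white triangle through the side of type $e'$, and each black triangle through either of the other two sides.

Thus the white index changes by steps $u\mapsto u-b_k+b_i$ with $i\neq k$. The route ends on a sheet of $e'$ when $u_k=0$. Define an $n\times n$ matrix
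$$T_{e,e'}(u,u')=\sum_{\text{routes }\gamma:\,u\to u'}(-1)^{\#\{\text{black triangles on }\gamma\}}\,\gamma .$$

Isotope a link $K$ off the tetrahedra so that it meets each prism in horizontal corner arcs at distinct heights. Put
$$\mathrm{Tr}_n(K)=\sum\ \prod_{e}J\big(K\cap(D_e\times e)\big)\prod_{\text{corner arcs }e\to e'}T_{e,e'}.\tag{3}$$
The sum is over choices of sheets at the points where $K$ crosses slots. Routes are placed at the height of their corner arc, and the product means gluing. For $n=2$, the routes are the direct lifts and detours of [ELPS], and the smoothed crossings are their exchanges.

## 4. Invariance in a prism

### 4.1 One strand

Label the vertices of $f$ counterclockwise by $\mathbb Z/3$, as seen from above. In this subsection, name each side by its opposite vertex and multiply matrices in the order of travel. Put $s(j,k)=\pm1$ for $k=j\pm1$.

**Lemma 2.** *Let $j\ne k\ne l$. Let $c$ consist of a corner arc from $j$ to $k$, a U-turn $C$ in a collar of side $k$, and a corner arc from $k$ to $l$ at another height. Use upper signs if $c$ ascends and lower signs if it descends.*

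1. *If $l\ne j$, then $c$ is $h^{\mp ns(j,k)}$ times a corner arc, and $T_{jk}J(C)T_{kl}=h^{\mp ns(j,k)}T_{jl}$.*
2. *If $l=j$, then $c$ is isotopic to a U-turn $C'$ in a collar of side $j$, and $T_{jk}J(C)T_{kj}=J(C')$.*

*Proof.* First consider routes only up to homotopy. We claim that
$$T_{jk}T_{kl}=T_{jl},\qquad\text{where }T_{jj}=1.\tag{4}$$
Take the free abelian group on homotopy classes of paths from a base point to white triangles. For each path to a black triangle, set the sum of its three continuations into white triangles equal to zero.

The map $d\mapsto d+b_k$ is a bijection from black triangles to white triangles with $u_k>0$. So each generator with $u_k>0$ is eliminated by exactly one relation, in favour of generators with smaller $u_k$. The paths ending at $u_k=0$ therefore form a basis of the quotient. The matrix $T_{jk}$ expresses the $j$th basis in the $k$th, which proves (4).

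Now suppose $c$ ascends. For an ascending arc made of corner arcs and U-turns, put
$$\rho=\tfrac13(\#\text{left corners}-\#\text{right corners}).$$
If the triangles are equilateral, $\pi\rho$ is the total rotation of the horizontal framing line. Homotopic ascending arcs are isotopic, so they satisfy $\gamma=h^{\rho(\gamma)-\rho(\gamma')}\gamma'$. In the base, where $h$ is replaced by $h^n$, this gives the assertions about $c$. In the cover, call $m+\rho(\gamma)$ the *total twist* of a term $h^m\gamma$. Homotopic terms with equal total twist are equal.

Put $\lambda_k(u)=u_{k+2}-u_{k+1}$. Seen from vertex $k+2$, the U-turn $C$ is clockwise. Its weight on sheet $u$ is therefore $h^{\lambda_k(u)}$. Likewise $C'$ has weight $h^{-\lambda_j(u)}$.

Consider a route from $u$ on side $j$ to $u'$ on side $k$. Let $m$ be the third index and $s=s(j,k)$. The first corner contributes $-s/3$ to $\rho$. Since black triangles are reversed, a step adding $b_j$ contributes $-2s/3$, and a step adding $b_m$ contributes $2s/3$. There are $u'_j$ and $u'_m-u_m$ such steps respectively. We also have
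$$\lambda_j(u)=s(u_m-u_k),\quad\lambda_k(u')=s(u'_j-u'_m),\quad u_m+u_k=u'_j+u'_m=n-1.$$
Hence
$$\rho=-\tfrac s3\big(1+2u'_j-2(u'_m-u_m)\big)=-\tfrac13\big(ns+\lambda_j(u)+2\lambda_k(u')\big).$$

It follows that every term in the $(u,u'')$ entry of $T_{jk}J(C)T_{kl}$ has total twist
$$-\tfrac13\big(ns(j,k)+ns(k,l)+\lambda_j(u)+2\lambda_l(u'')\big).$$
This does not depend on the intermediate sheet, so the cancellations in (4) also hold in the skein module.

If $l\ne j$, then $s(k,l)=s$ and $s(j,l)=-s$, so this total twist is that of $T_{jl}$ minus $ns$. If $l=j$, only $u''=u$ survives, with total twist $-\lambda_j(u)$. Both assertions follow. For descending arcs, all the exponents change sign. ∎

### 4.2 Two strands

Name sides by their endpoints again, and view each edge from its lower-numbered end. Regard $01$ and $12$ as inputs and $02$ as the output, so that $01$ lies in front of $12$. Write $\otimes$ for stacking in the $I$ direction, which appears as left-to-right juxtaposition. Compose from right to left.

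Call small edges *wires*. For an ordered set of wires, define $R$ on two parallel strands occupying wires $(r,s)$ by
$$R=\begin{cases}\sigma&r=s,\\ P+z&r<s,\\ P&r>s.\end{cases}$$
Here $\sigma$ is the positive crossing, and $P$ exchanges the $I$-coordinates of strands on different wires. On the sheets of an edge, $R=J(\sigma)$.

Let $T=(T_{01,02},T_{12,02})$, and order its $2n$ input wires so that those of $12$ come first.

**Lemma 3.** $R\,(T\otimes T)=(T\otimes T)\,R$.

*Proof.* Give $(u,01)$, $(u,02)$, $(u,12)$ the positions $\nu+\frac12$, $\nu$, $\nu-\frac12$, where $\nu=u_0-u_2$. This induces the required orders on the inputs and outputs.

Traverse $\tilde f$ row by row, starting at $u_1=n-1$ and alternating white and black rows. This factors $T$ into two kinds of steps.

- A white triangle merges adjacent wires $\nu\pm\frac12$ into $\nu$. The larger wire has type $01$, so it is in front.
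- A black triangle splits $\nu$ into adjacent wires $\nu\pm\frac12$, with an overall sign. The smaller wire has type $01$, so it is in front.

Black triangles have both their orientation and their direction of travel reversed. Thus left and right have the same meaning at every step.

It suffices to show that each step commutes with $R$. This is clear if a strand lies on a wire not involved in the step. It is also clear if both strands use the same branch.

Otherwise let $(r,s)$, with $r\ne s$, be the input wires of a merge or the output wires of a split. Slide $P$ onto the single wire. In both cases it becomes $\sigma$ if $r>s$ and $\sigma^{-1}$ if $r<s$. Since $\sigma^{-1}+z=\sigma$, the operator $R$ always becomes $\sigma$. ∎

### 4.3 All tangles

**Proposition 4.** *There is a linear map $\Phi$ from the relative skein modules of $f\times I$ to those of $\tilde f\times I$ such that:*

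1. *attaching a tangle $g$ in a collar of any side corresponds to attaching $J(g)$;*
2. *$\Phi$ respects stacking;*
3. *the corner arc from $e$ to $e'$ maps to $T_{e,e'}$.*

*Proof.* Let $x$ be a word in $\uparrow,\downarrow$. Let $A_x$ be the corresponding stack of matrices $T_{01,02}$ and $T_{02,01}$. Define $B_x$ in the same way with $12$ in place of $01$. For every tangle $g:x\to x'$,
$$J(g)A_x=A_{x'}J(g),\qquad J(g)B_x=B_{x'}J(g).\tag{5}$$
Indeed, the HOMFLYPT tangle category is generated by the upward crossing and the four cups and caps. Lemma 3 treats the crossing, and Lemma 2(2) treats the cups and caps.

Let $\sigma_{x,y}:xy\to yx$ be the braid passing $x$ over $y$. Suppressing the relative heights of endpoints on different sides, we claim that
$$J(\sigma_{x,y})(A_x\otimes B_y)=B_y\otimes A_x.\tag{6}$$
For $x=y={\uparrow}$, this is Lemma 3 with left input on $01$ and right input on $12$, where $R=P$.

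Suppose (6) holds for $(\uparrow,y)$. Using the cup $\eta:\emptyset\to{\uparrow\downarrow}$ and the cap $\varepsilon:{\downarrow\uparrow}\to\emptyset$, write
$$\sigma_{\downarrow,y}=(\varepsilon\otimes1\otimes1)(1\otimes\sigma_{\uparrow,y}^{-1}\otimes1)(1\otimes1\otimes\eta).$$
Apply $J$ of these factors in turn to $A_\downarrow\otimes B_y$. By (5), the cup gives $A_\downarrow\otimes B_y\otimes A_\uparrow\otimes A_\downarrow$, preceded by $J(\eta)$ on side $01$. The braid exchanges the two middle factors. By (5), the cap then moves to side $01$ and cancels the cup, leaving $B_y\otimes A_\downarrow$. The same argument reverses a strand of $y$. Concatenation now gives (6) for all words.

The prism is a ball. So a tangle $K$ in it is, uniquely up to isotopy, a stack of corner arcs from $01$ and then from $12$, with words $x$ and $y$, followed by a tangle $g$ in the collar of $02$. Define
$$\Phi(K)=J(g)(A_x\otimes B_y).$$
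This respects the skein relations by Theorem 1.

Property 1 is immediate on side $02$ and follows from (5) on the other sides. The stack of two tangles with data $(g,x,y)$ and $(g',x',y')$ has collar tangle $(g\otimes g')(1\otimes\sigma_{x',y}\otimes1)$, so (6) gives property 2. Property 3 holds by definition for corner arcs meeting $02$. For the other two oriented corner arcs it follows from Lemma 2(1). ∎

Let $N$ be the union of the edge blocks and prisms. By Theorem 1, Proposition 4 and the gluing principle, (3) is well defined on $\mathrm{Sk}_{a^n}(N)$. For $N=S\times I$ it respects stacking, so it is an algebra homomorphism.

## 5. Invariance in a tetrahedron

### 5.1 Reduction to a matrix identity

Remove from each tetrahedron the four rays joining its centre to its vertices. What remains of $M$ is $N$ with collars added. It therefore suffices to prove invariance when a strand crosses one ray.

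Label the tetrahedron $\tau$ admissibly, with the ray going to vertex $0$. After an isotopy, the move replaces the arc $c=(01,03)$ on $\partial\tau$ by $c'=(01,02,03)$. Apart from the two connecting ends, the rest of the link avoids a collar of $\partial\tau$.

Put $\alpha=t_{01}$ and $\beta=t_{03}$. Seen from vertex $0$, the tetrahedron is on the right of $c$ and on the left of $c'$. By (2), the move multiplies the turning number by $\alpha^{-1}$ at edge $01$ and by $\beta^{-1}$ at edge $03$. At edge $02$ it adds an arc with turning number $h/t_{02}=\alpha\beta$.

A lift with $u_0=r_i$ at edge $0i$ thus acquires the factor
$$\alpha^{-(n-1-2r_1)}(\alpha\beta)^{n-1-2r_2}\beta^{-(n-1-2r_3)}=\alpha^{-2(r_2-r_1)}\beta^{2(r_3-r_2)}.$$
Let $T[y]$ denote $T$ with an extra factor $y$ for each step adding $b_0$. Theorem A follows from the next statement.

**Proposition 5.** *In the relative skein module of $\tilde\tau$, with matrices multiplied in the order of travel,*
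$$T_{01,02}[\alpha^{-2}]\;T_{02,03}[\beta^2]=T_{01,03}.$$

### 5.2 Proof of Proposition 5

Put $p_{12}=\alpha^{-2}$, $p_{23}=\beta^2$, and all other $p_{ij}=1$. Form a weighted quiver whose vertices are the small edges of $\tilde\tau$. Each small triangle of type $i<j<k$ contributes two corner arcs as arrows:

- if it is white, $ij\to ik$ and $jk\to ik$, each of weight $1$;
- if it is black, $ik\to ij$ and $ik\to jk$, of weights $-p_{ij}/p_{ik}$ and $-p_{jk}/p_{ik}$.

This quiver is acyclic. Indeed, $u_1+u_2$ never increases along an arrow. Among arrows preserving it, none enters type $12$ and none leaves type $03$. A cycle would therefore alternate between types $01,02$ or between types $23,13$. In either case $u_1$ is monotone and changes at every black arrow, which is impossible.

The two arrows of a triangle share a source or a target. So a directed path uses each small edge and each small triangle at most once, and is an embedded framed arc in the 2-skeleton. We may therefore move a subpath through the interior of a 3-cell without meeting the rest of the path. The following *local relations* are thus valid inside any directed path:

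- relation (1);
- if two paths together bound a normal disc in a small tetrahedron, or a disc cutting off an ideal vertex of a cone cell, then they are equal up to a factor $-1$ for each sign line through the disc.

In the second relation no twist appears, since the framing is transverse to the disc throughout.

To *expand* a path, choose a triangle with an arrow leaving its endpoint. Replace the path by the weighted sum of its extensions by the arrows of that triangle. Repeated expansion stops exactly when all paths end on sheets of $03$.

**Claim.** *Modulo local relations, the complete expansion of a small edge is independent of all choices.*

Use induction on the length of the longest path leaving the edge. By induction, only the first choice can matter. It suffices to show that the two possible first choices, when there are two, agree after further expansions.

*Types $01$, $23$, $12$.* In the white tetrahedron $u$, the two choices give the respective pairs
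$$(01,03),\ (01,02,03);\qquad(23,03),\ (23,13,03);\qquad(12,02,03),\ (12,13,03).$$
All weights are $1$. Each pair bounds a normal disc, and there are no sign lines.

*Type $03$, with $u_1,u_2>0$.* Work in the black tetrahedron $u-b_1-b_2$. Expanding in faces $013,123$, or in faces $023,012$, gives $p_{03}^{-1}$ times
$$-p_{01}(03,01)+p_{12}(03,13,12)+p_{23}(03,13,23),$$
$$p_{01}(03,02,01)+p_{12}(03,02,12)-p_{23}(03,23),$$
respectively. Corresponding paths bound discs meeting one, two and one sign lines. The expressions therefore agree.

*Type $02$, with $u_1>0$.* This is the edge $\epsilon_{13}$ of the cone cell $u-b_1$. Expanding in $U_1,D_2,U_3$ gives
$$-\frac{p_{13}}{p_{03}}\gamma_1-\frac{p_{01}}{p_{03}}(\epsilon_{13},\epsilon_{12},\epsilon_{32},\epsilon_{31}).$$
Expanding in $D_3,U_2,D_1,U_0$ gives
$$-\frac{p_{12}}{p_{02}}\gamma_2+\frac{p_{01}p_{23}}{p_{02}p_{03}}\gamma_3+\frac{p_{01}}{p_{03}}(\epsilon_{13},\epsilon_{23},\epsilon_{21},\epsilon_{31}).$$
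The two paths ending at $\epsilon_{31}$ bound a disc around vertex $0$, which meets one sign line. So their terms agree. Equality of the other terms reads
$$p_{02}p_{13}\gamma_1=p_{03}p_{12}\gamma_2-p_{01}p_{23}\gamma_3,$$
and this is (1).

*Type $13$, with $u_2>0$.* Apply the preceding computation after relabelling $i\mapsto3-i$. This preserves admissibility, the rule defining the quiver, and the three products $p_{ij}p_{kl}$.

No other edge has two choices, so the Claim holds.

Now start on a sheet of $01$. Expanding only over the face $013$ gives a row of $T_{01,03}$. Expanding over $012$ and then over $023$ gives the same row of $T_{01,02}[\alpha^{-2}]T_{02,03}[\beta^2]$. This proves Proposition 5 and Theorem A. ∎

*Proof of Corollary D.* The $\mathfrak{gl}(n)$ module is the quotient by the antisymmetrizer on $n+1$ parallel strands. The $\mathfrak{gl}(1)$ relation is $\sigma=q^{1/2}$. Move an antisymmetrizer into an edge block. There $J(\sigma)=R$ becomes the standard $R$-matrix on $\Bbbk^n\otimes\Bbbk^n$, for which the antisymmetrizer on $n+1$ factors vanishes. ∎

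## 6. Smoothing and flips

Take $\Bbbk_0=\mathbb Q(q^{1/2})[h^{\pm1}]$, $z=q^{1/2}-q^{-1/2}$ and $\Bbbk=\Bbbk_0[\xi^{\pm1}]$. Call angle data *smoothable* if, in every admissibly labelled tetrahedron,
$$t_{01}=1\quad\text{and}\quad t_{03}\in\xi\Bbbk_0[\xi].$$

In an effective signed taut triangulation, the marked edges have angle $\theta=0$. By [ELPS, Proposition 3.10], there are positive numbers $m_\tau$ such that the values $0,-m_\tau,m_\tau$ on the edge pairs of $01,02,03$ sum to zero around every edge. These equations are homogeneous with integer coefficients, so we may take the $m_\tau$ to be integers. Multiplying $h^{\theta/\pi}$ by $1,\xi^{-m_\tau},\xi^{m_\tau}$ gives smoothable data.

Let $P_m$ be the power sums in the skein of the annulus, and put
$$E(y)=\exp\sum_{m\ge1}\frac{y^mP_m}{m(q^{m/2}-q^{-m/2})}.$$
This is the skein dilogarithm $\Psi[y]^{-1}$ of [ELPS].

We use Morton's results [Mo, Theorems 4.1 and 4.2]. The skein of the annulus with one endpoint on each boundary circle is a commutative algebra. Placing the straight arc over or under closed curves gives two algebra homomorphisms into it. Let $x$ be the arc that turns left and winds once, and orient $P_m$ like $x$. Then
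$$\mathrm{over}(P_m)-\mathrm{under}(P_m)=(q^{m/2}-q^{-m/2})x^m.$$
Exponentiating gives
$$\mathrm{under}(E(y))=(1-yx)\,\mathrm{over}(E(y)).\tag{7}$$

*Proof of Theorem B.* Fix an admissible labelling of each tetrahedron. In each cone torus, the faces $D_3,U_2,D_1,U_0$ form an annulus $\mathcal A$. The remaining faces form another annulus.

The arcs $\gamma_2,\gamma_3$ cross $\mathcal A$, and $\gamma_1$ crosses the other annulus. Since $D_3$ is reversed, $\gamma_3$ leaves $\gamma_2$ to the left as seen from outside, and it winds once relative to $\gamma_2$.

Replace a smaller concentric cone by a thickened annulus with top $\mathcal A$, with $\gamma_1$ directly below $\gamma_2$. Join the four sign lines by slightly pushed-in copies of $\epsilon_{01}$ and $\epsilon_{23}$. This defines $L_n$.

Push links off the smaller cones and insert $E(t_{03}^2)$ along every core. The resulting sums converge $\xi$-adically. We must check (1). The arcs $\gamma_1,\gamma_2$ cross neither of the edges $\epsilon_{01},\epsilon_{23}$, and $\gamma_3$ crosses both. So no signs appear, and (1) becomes (7).

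The other admissible labellings differ by the Klein four-group, which acts on the torus by translations. These extend to the solid torus and preserve its oriented framed core up to isotopy. Every translate of a $\gamma_i$ again crosses both or neither of $\epsilon_{01},\epsilon_{23}$. So all four relations hold. Composing with Theorem A finishes the proof. ∎

*Proof of Theorem C(2).* Build $S\times I$ with one tetrahedron realizing the flip. Choose the marking and an admissible labelling so that its top faces, belonging to $\Delta$, are $012$ and $023$. Put
$$t_{01}=1,\qquad t_{02}=h\xi^{-1},\qquad t_{03}=\xi.$$
Give the free gaps values $h\xi^m$ for which every edge product is $h^2$. For a link in the top or bottom collar, (3) is the surface state sum with each term weighted by a power of $\xi$. This defines $\mathrm{Tr}^\xi_\Delta$ and $\mathrm{Tr}^\xi_{\Delta'}$.

Give a 3-cell with index $v$ the height $v_0+v_2-v_1-v_3$. Each cell, after smoothing, is a thickened disc or annulus. Its upper half consists of the faces $\hat1,\hat3$ for a white tetrahedron, $\hat0,\hat2$ for a black one, and $\mathcal A$ for a smoothed cone. By §2.3, crossing an upper face raises the height by one, and crossing a lower face lowers it by one.

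Attach the cells in order of height. Each is attached along its lower half, so $L_n$ is a product $\widetilde S_n\times I$. The cores are simple closed curves at successive levels, with the surface framing.

Let $\Omega$ be the ordered product of the elements $E(\xi^2)$ on these cores. Evaluating the map of Theorem B with $K$ in the top collar, and then in the bottom collar, gives the identity. ∎

## 7. Injectivity

It remains to prove injectivity in Theorem C(1). The source is a free module by Przytycki's theorem [P], so it suffices to work over $\mathbb Q(h,z)$.

Each nontrivial free homotopy class in $S$ is represented by a unique cyclically reduced closed path in the graph dual to $\Delta$. For each finite multiset $\mu$ of such classes, choose a link $K_\mu$ following these paths. We show that the $K_\mu$ span and that their images are linearly independent.

**Step 1: spanning.** Put $s=(h-1)/z$ and consider the local ring $\mathcal O=\mathbb Q(s)[z]_{(z)}$. It contains $h^{\pm1}$ and the value of the unknot. Let $F_k$ be the $\mathcal O$-span of links meeting the walls $e\times I$ in at most $k$ points.

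The module $F_k$ is finitely generated, since tangles in a ball with fixed ends reduce to finitely many descending tangles. Modulo $zF_k$, crossing changes and half twists have no effect, and trivial components are scalars. Backtracking can be removed without increasing the number of wall crossings. Hence the $K_\mu$ with at most $k$ wall crossings span $F_k/zF_k$. By Nakayama's lemma they span $F_k$.

**Step 2: classical limits.** In the state sum for $K_\mu$, set $h=1$ and $z=0$. Replace each component by a variable $X_g$ indexed by its free homotopy class in $\widetilde S_n$. The result is a polynomial
$$Q_\mu=\prod_{\gamma\in\mu}\ell_\gamma,$$
where the linear form $\ell_\gamma$ is the signed sum of closed concatenations of routes over $\gamma$.

Each such concatenation is cyclically reduced in the dual graph of $\widetilde S_n$. Homotopic concatenations therefore cross equally many black triangles, so they cannot cancel. At least one exists: in the notation of §4.1, use only steps $u\mapsto u-b_k+b_j$. This preserves the coordinate at the left end of each edge crossed, so the path closes up. Thus $\ell_\gamma\ne0$.

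Every class in $\ell_\gamma$ projects to $\gamma$. So these classes are nontrivial, and different $\ell_\gamma$ use disjoint variables. The polynomials $Q_\mu$ are therefore linearly independent.

**Step 3: functionals.** Let $\varphi:\pi_1(\widetilde S_n)\to GL_r(\mathbb C)$ be a representation. Specialize $h=e^{r\hbar/2}$ and $z=e^\hbar-e^{-\hbar}$. We construct a functional on the target that takes each link to a power series in $\hbar$ with constant term $\prod\operatorname{tr}\varphi(g)$, the product being over its components.

Present $\widetilde S_n$ as a disc with bands and cut the bands. Apply the Reshetikhin–Turaev functor [RT] for the vector representation of $U_\hbar(\mathfrak{gl}_r)$. Contract the two ends of each band through $\exp Y$, where $Y\in U_\hbar(\mathfrak{gl}_r)$ lifts a logarithm of the holonomy of that band. Since $\exp Y$ commutes with all intertwiners, the gluing principle shows that this is well defined. Reduction modulo $\hbar$ gives the stated constant term.

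**Step 4: independence.** Suppose $\sum c_\mu\mathrm{Tr}_n(K_\mu)=0$ is a nontrivial finite relation. After rescaling, it holds over $\mathbb Z[h^{\pm1},z^{\pm1}]$. Let the relevant $Q_\mu$ have degree at most $m$ in the variables $X_{g_1},\dots,X_{g_k}$.

Free groups are conjugacy separable, so $1,g_1,\dots,g_k$ are pairwise nonconjugate in some finite quotient. Characters span the class functions of that quotient. Hence the vectors
$$v(\varphi)=\big(\operatorname{tr}\varphi(g_i)-\dim\varphi\big)_{i=1}^k$$
span $\mathbb C^k$. They are closed under addition, so they are Zariski dense. Choose finitely many of them on which no nonzero polynomial of degree at most $m$ vanishes identically. Every translate of this finite set has the same property.

Add trivial summands to give the chosen representations a common dimension $r$. Take $r$ large enough that every nonzero $c_\mu$ remains nonzero under the specialization of Step 3. Apply the functionals, divide by the lowest power of $\hbar$ occurring in the $c_\mu$, and set $\hbar=0$.

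We obtain a nontrivial linear combination of the $Q_\mu$ that vanishes at all the chosen points $v(\varphi)+(r,\dots,r)$. It must be the zero polynomial, contradicting Step 2. This proves Theorem C. ∎
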